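\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheoremstyle{runin}{12pt}{12pt}{\normalfont}{}{\bfseries}{:}{.6em}{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Lee}{\operatorname{Lee}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
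\renewcommand{\leq}{\leqslant}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Finite quotients and the Lee cone of locally\\[3mm]
conformally K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Locally conformally K\"ahler metric, Lee class,
finite quotient, positive current, toric variety, Hironaka's example.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32J18, 14M25.}}

\begin{center}
\begin{minipage}{0.78\linewidth}\small
{\bf Abstract}\\
A Hermitian form $\omega$ is locally conformally K\"ahler (LCK) when
$d\omega=\theta\wedge\omega$ with $d\theta=0$. Ornea and Verbitsky asked
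whether the quotient of a compact LCK manifold by a free holomorphic action
of a finite group is again LCK. We show that it need not be: in every
complex dimension $n\geq4$ there is a compact complex manifold which has no
LCK metric, although an unramified double cover of it has one. We also show
that the set of classes $[\theta]$ of LCK metrics on a compact manifold can
have arbitrarily many connected components. The obstruction is a positive
current which is exact for the twisted differential precisely along a
prescribed line of classes $[\theta]$. The examples are modifications of a
new family of LCK manifolds, with fundamental group $\Z^2$.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Finite quotients of LCK manifolds}

Throughout the paper, manifolds are connected and $n\geq 2$ is the complex
dimension. We identify a Hermitian metric with its $(1,1)$-form.

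\begin{definition}
A Hermitian metric $\omega$ is {\bf locally conformally K\"ahler} (LCK) if
$d\omega=\theta\wedge\omega$, where $\theta$ is closed. One calls $\theta$
the {\bf Lee form} and $[\theta]\in H^1(M,\R)$ the {\bf Lee class}. A complex
manifold is {\bf LCK} if it carries such a metric.
\end{definition}

Let a finite group $G$ act freely and holomorphically on a compact complex
manifold $M$. If $M$ has a K\"ahler, a pluriclosed or a balanced metric, so
does $M/G$. Indeed, each of these conditions is linear in $\omega$ or in
$\omega^{n-1}$, and one can average over $G$. The LCK condition becomes
linear only after $\theta$ is fixed, and $G$ may move the Lee class. This
leads to the following question from the list of open problems in the
monograph of Ornea and Verbitsky.

\begin{question}[{\cite[Question 47.14]{OVbook}}]\label{question}
If $M$ is LCK, does $M/G$ admit an LCK metric?
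\end{question}

As noted there, the answer is positive when $G$ fixes a Lee class. Our main
result is that in general it is negative.

\begin{theorem}\label{main}
For every $n\geq4$ there is a compact LCK manifold $M$ of dimension $n$, with
$\pi_1(M)=\Z^2$, and a holomorphic involution $\iota$ of $M$ without fixed
points, such that $M/\langle\iota\rangle$ admits no LCK metric.
\end{theorem}

No example can have a smaller first Betti number
(Proposition~\ref{betti}). Our construction requires $n\geq4$, and we do not
settle the question in lower dimensions.

\subsection{The Lee cone and positive currents}

\begin{definition}
The {\bf Lee cone} $\Lee(M)\subset H^1(M,\R)$ consists of the Lee classes of
all LCK metrics on $M$. Despite the name, it need not be stable under scaling.
\end{definition}

The problem of describing this set is posed in \cite{OVmn}. It is an open
half-space for Vaisman manifolds (\cite{Tsukada}) and for LCK manifolds with
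potential (\cite{OVlee}). It is a single point for LCK Inoue surfaces and
LCK Oeljeklaus--Toma manifolds (\cite{AD,OtMN,IO}). Whenever $\Lee(M)$ is
convex and non-empty, it contains a $G$-invariant class, and
Question~\ref{question} has a positive answer.

In \cite{OVbal}, Ornea and Verbitsky study the Lee cone by means of positive
currents. They show, for the LCK manifolds known at that time, that the
Bott--Chern class of $d^c\theta$ contains a positive current. This current
is exact, so it excludes balanced metrics. Pan, Sheng and You have since
constructed such a current on all compact LCK manifolds (\cite{PSY}); for
the application to balanced metrics see also \cite{GO}. The restriction on
$[\theta]$ obtained in this way is a convex one.

Our obstruction, like that of \cite{OVbal}, is an exact positive current which
excludes a metric, but here the differential depends on $\theta$. A
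non-zero positive current of bidimension $(1,1)$ which is exact for the
differential twisted by $\theta$ excludes LCK metrics with Lee form
$\theta$. This is the easy half of Otiman's criterion (\cite{OtCur}). The
resulting restriction has no reason to be convex, and we build manifolds on
which it removes a prescribed line from the Lee cone.

\begin{theorem}\label{components}
For all $n\geq4$ and $k\geq 1$ there is a compact LCK manifold of dimension
$n$, with fundamental group $\Z^2$, whose Lee cone has more than $k$
connected components.
\end{theorem}

The construction has two parts. In Section~\ref{toric} we put LCK metrics on
certain quotients of open subsets of toric manifolds by $\Z^2$. Quotients of
this kind were introduced by Sankaran (\cite{Sankaran}; see also
\cite{Tsuchihashi,BO}). For quotients by $\Z$, namely Kato surfaces and
toric Kato manifolds, LCK metrics were constructed in \cite{Brunella,IOPR},
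and our gluing of potentials is in the same spirit. In
Section~\ref{surgery} we modify these manifolds along a configuration of
curves. The idea of blowing up curves in an order which changes from one
intersection point to another is Hironaka's (\cite{Hironaka}). His
construction forces one area to exceed another. We add a flip, which forces
a {\em sum} of two areas to exceed a third, and this destroys convexity.

\section{Lee classes and exact positive currents}

\subsection{Lee classes as characters}

Let $M$ be compact, with universal cover $\tilde M$, and let
$\chi:\pi_1(M)\to\R^{>0}$ be a character. A form or function $\eta$ on
$\tilde M$ is {\bf $\chi$-automorphic} if $\gamma^*\eta=\chi(\gamma)\eta$ for
all $\gamma\in\pi_1(M)$.

If $\omega$ is LCK and $\theta=df$ on $\tilde M$, then
$\tilde\omega=e^{-f}\omega$ is a $\chi$-automorphic K\"ahler form, where
$\log\chi(\gamma)=-\int_\gamma\theta$. Conversely, dividing a
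$\chi$-automorphic K\"ahler form by a positive $\chi$-automorphic function
gives an LCK metric with this Lee class. We therefore identify $H^1(M,\R)$
with $\Hom(\pi_1(M),\R^{>0})$. Thus $\chi\in\Lee(M)$ if and only if
$\tilde M$ has a $\chi$-automorphic K\"ahler form.

\begin{lemma}\label{obstruction}
Let $Z\neq0$ be an effective compact complex $1$-cycle on $\tilde M$. Suppose
that
\[
[Z]=\sum_i(\gamma_iF_i-F_i)\quad\text{in } H_2(\tilde M,\R),
\]
for some $\gamma_i\in\pi_1(M)$ and $F_i\in H_2(\tilde M,\R)$. If
$\chi(\gamma_i)=1$ for all $i$, then $\chi\notin\Lee(M)$.
\end{lemma}

\pf A $\chi$-automorphic K\"ahler form $\tilde\omega$ would satisfy
\[
0<\int_Z\tilde\omega=\sum_i(\chi(\gamma_i)-1)\int_{F_i}\tilde\omega=0.\epf
\]

\begin{remark}
The functional $\eta\mapsto\int_Ze^{-f}\eta$ is a positive current on $M$.
Under the hypothesis of the lemma it vanishes on all $2$-forms killed by
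$d-\theta\wedge$. In other words, it is exact for the dual twisted
differential.
\end{remark}

\subsection{Invariant Lee classes}

The next two statements explain what a counterexample must look like. They
are not needed for its construction.

\begin{claim}[\cite{OVbook}]\label{average}
If $G$ fixes a class in $\Lee(M)$, then $M/G$ is LCK.
\end{claim}

\pf The average of the Lee form $\theta$ over $G$ is cohomologous to
$\theta$. After a conformal change we may thus assume that $\theta$ is
invariant. Then $\sum_{g\in G}g^*\omega$ is an invariant LCK metric.\epf

\begin{proposition}\label{betti}
If $M$ is a compact LCK manifold with $b_1(M)\leq1$, then $M/G$ is LCK.
\end{proposition}

\pf Suppose that a Lee class $[\theta]$ is not fixed by $G$. Then
$[\theta]\neq0$, and some element of $G$ takes it to $-[\theta]$. Hence both
are Lee classes. By \cite[Corollary 3.6]{PSY}, for every non-exact Lee form
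$\theta$ the Bott--Chern class of $d^c\theta$ contains a non-zero positive
current. The sum of the currents for $\theta$ and $-\theta$ is non-zero,
positive and $dd^c$-exact, which is impossible on a compact manifold. Now
apply Claim~\ref{average}.\epf

\section{LCK manifolds with fundamental group $\Z^2$}\label{toric}

From now on $n\geq4$. Our reference for toric geometry is \cite{CLS}.

\subsection{A Klein bottle group acting on a lattice}

Consider the ring $\mathcal R=\Z[\sqrt2][\tau]/(\tau^2-(1+\sqrt2)\tau+1)$,
which is a lattice of rank $4$. Since $1+\sqrt2>2$ and $|1-\sqrt2|<2$, we
have $\mathcal R\otimes\R=\R\times\R\times\C$. Here $\tau$ corresponds to
$(\lambda,\lambda^{-1},\zeta)$, with $\lambda>1$ and $|\zeta|=1$. The unit
$\epsilon=3+2\sqrt2$ corresponds to $(\epsilon,\epsilon,\epsilon^{-1})$. The
automorphism $\tau\mapsto\tau^{-1}$ of $\mathcal R$ exchanges the real
factors and conjugates the complex one.

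Put $N=\mathcal R\oplus\Z^{n-4}$, and write the points of $N_\R$ as
$(y_1,y_2,x,t)$, with $x\in\C$ and $t\in\R^{n-4}$. We abbreviate $w=(x,t)$.
By the above, the maps
\begin{align*}
\tau(y_1,y_2,x,t)&=(\lambda y_1,\ \lambda^{-1}y_2,\ \zeta x,\ t),\\
g(y_1,y_2,x,t)&=(\epsilon y_2,\ \epsilon y_1,\ \epsilon^{-1}\bar x,\ t)
\end{align*}
belong to $GL(N)$. They satisfy $g\tau g^{-1}=\tau^{-1}$ and generate a group
$\Gamma_0=\{\tau^kg^j\}$. On the plane with coordinates
$(\log y_1,\log y_2)$, the map $\tau$ is a translation and $g$ is a glide
reflection. So $\Gamma_0$ acts on this plane freely, properly and
cocompactly, with the Klein bottle as quotient. Define
\[
B=\{y_1>0,\ y_2>0\}\subset N_\R,\qquad \Omega=B\setminus\{w=0\},\qquad
\rho=y_1y_2|x|^2+|t|^2 .
\]
The polynomial $\rho$ is $\Gamma_0$-invariant. The projection to $(y_1,y_2)$
is proper on $B\cap\{\rho\leq c\}$, so $\Gamma_0$ acts on this set properly
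and cocompactly. Every ray in $\Omega$ meets $\{\rho=1\}$ exactly once.
Hence $\Gamma_0$ acts properly and cocompactly on the connected manifold
$\Omega/\R^{>0}$.

For $s=(s_1,s_2)\in\R^2$, put $y^s=y_1^{s_1}y_2^{s_2}$. This function is
automorphic under $\langle\tau,g^2\rangle\cong\Z^2$, with the character
\begin{equation}\label{chis}
\chi_s(\tau)=\lambda^{s_1-s_2},\qquad \chi_s(g^2)=\epsilon^{2(s_1+s_2)} .
\end{equation}
Each positive character of a finite index subgroup of
$\langle\tau,g^2\rangle$ equals $\chi_s$ for a unique $s$.

\subsection{An invariant fan}

We use rational fans with support $\Omega\cup\{0\}$ which are locally finite
in $\Omega$. A {\bf support function} is a continuous function $h$ which
coincides on each maximal cone $\sigma$ with a linear form $\ell_\sigma$. It
is {\bf strictly convex} if $\ell_{\sigma'}>\ell_\sigma$ on
$\sigma'\setminus\sigma$ whenever $\sigma$ and $\sigma'$ share a facet.

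\begin{lemma}\label{fan}
For a suitable odd $m$, put $\alpha=\tau^m$, $\beta=g^m$,
\[
\Gamma=\langle\alpha,\beta\rangle,\qquad
\Gamma^+=\langle\alpha,\beta^2\rangle\cong\Z^2 .
\]
There are a smooth $\Gamma$-invariant fan $\Sigma$ as above and an open disc
$\mathcal O\subset\{s_1<0,\ s_2<0\}$, centred on the line $s_1=s_2$, with
the following properties.
\begin{itemize}
\item[(a)] $\sigma\cap\gamma\sigma=\{0\}$ for all $\sigma\in\Sigma$ and
$\gamma\in\Gamma\setminus\{1\}$.
\item[(b)] For every $s\in\mathcal O$, the fan has a strictly convex support
function which is positive on $\Omega$ and $\chi_s$-automorphic under
$\Gamma^+$.
\end{itemize}
\end{lemma}

\pfstep Choose a finite set $L$ of rational linear forms on $N_\R$, each of
the shape $\ell=-a_1y_1-a_2y_2+\ell'(w)$ with $a_1,a_2>0$, such that
$\max_{\ell\in L}\ell'(w)\geq|w|$ for all $w$. This is possible because
rational forms are dense. Let $\chi_0$ be the character of $\Gamma_0$ with
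$\chi_0(\tau)=1$ and $\chi_0(g)=1/6$, and note that $6>\epsilon$. The forms
$\ell_\gamma=\chi_0(\gamma)^{-1}\,\ell\circ\gamma$ are rational. Put
\[
h_0=\sup\{\ell_\gamma\ :\ \ell\in L,\ \gamma\in\Gamma_0\}.
\]
This function is $\chi_0$-automorphic. It is positive on $\Omega$: for even
$j\to-\infty$, the $y$-component of $g^jp$ tends to $0$, while the norm of
its $w$-component is at least that of $p$. At points of $B$ with $w=0$, all
$\ell_\gamma$ are negative and their supremum is $0$.

Let $K\subset\Omega$ be compact. There are constants $c,C>0$ such that on
$K$, for $\gamma=\tau^kg^j$,
\[
\ell_\gamma\leq 6^j\Big(C(\epsilon^{-j}+1)-c\,\epsilon^{j}\lambda^{|k|}\Big).
\]
The right side is less than any given $\delta>0$ when $j$ is sufficiently
negative. For $j$ bounded below, it is positive for only finitely many
$(k,j)$. Since $h_0$ has a positive lower bound on $K$, it is finite there,
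and only finitely many pairs $(\ell,\gamma)$ attain the supremum at some
point of $K$.

\step2 Consider the set of points of $B$ where a given form $\ell_\gamma$
attains the supremum. It is a convex cone, and it lies in $\Omega$. Apply
Step 1 to a compact set $K$ whose $\Gamma_0$-translates meet all rays of
$\Omega$. It follows that our cone is compact in $\Omega/\R^{>0}$. Locally
it is given by finitely many rational inequalities. So, with the origin
added, it is a pointed rational polyhedral cone. These cones and their faces
form a $\Gamma_0$-invariant fan $\Sigma_0$ with support $\Omega\cup\{0\}$.
It is locally finite in $\Omega$, it has finitely many orbits of cones, and
$h_0$ is strictly convex on it.

The projections of the sets $\sigma\cap\{\rho=1\}$, $\sigma\in\Sigma_0$, to
the plane $(\log y_1,\log y_2)$ have bounded diameters. For odd $m$, we have
$\Gamma=\{\tau^{mk}g^{mj}\}$, and its non-trivial elements move every point
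of this plane by a distance at least proportional to $m$. So (a) holds for
$\Sigma_0$ if $m$ is large, and then it holds for every refinement.

\step3 A finite fan can be made smooth by star subdivisions
(\cite[Theorem 11.1.9]{CLS}): one first subdivides at all rays, which makes
it simplicial, and then at lattice points which lower the multiplicities.
We perform each subdivision at a whole orbit $\Gamma v$. By (a), no cone
contains two points of the orbit, so these subdivisions commute. There are
finitely many orbits of cones, so the process terminates as in the finite
case.

At each stage, let $h_v$ be the support function of the subdivided fan
which equals $-1$ at $v$ and vanishes on all other rays. It is strictly
convex inside each old cone. We add to the current support function the
locally finite sum $\delta\sum_{\gamma\in\Gamma}\chi_0(\gamma)h_{\gamma v}$.
For small $\delta>0$, the result is again positive, strictly convex and
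$\chi_0$-automorphic under $\Gamma$. This gives $\Sigma$, with a support
function $h$.

\step4 On $\Gamma^+$ we have $\chi_0=\chi_{s^0}$, where
$s^0_1=s^0_2=-\log6/(2\log\epsilon)<0$. Choose generators $v_i$ of rays
representing the $\Gamma^+$-orbits. Since $\Sigma$ is simplicial, the rule
$h_s(\gamma v_i)=\chi_s(\gamma)h(v_i)$, $\gamma\in\Gamma^+$, defines a
positive support function. Its strict convexity amounts to finitely many
strict inequalities, which depend continuously on $s$ and hold at $s^0$.
\epf

\subsection{The compact quotient}

Let $X_\Sigma\supset T=N\otimes\C^*$ be the toric manifold of $\Sigma$, and
let $\ord=-\log|\cdot|:T\to N_\R$. A maximal cone $\sigma$, with primitive
generators $v_1,\dots,v_n$, gives a chart $\C^n$ with coordinates
$z^\sigma$, in which $\ord=-\sum\log|z_i^\sigma|\,v_i$. We write
$P_\sigma(r)$ for the closed polydisc of radius $r$ in this chart. Functions
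on $N_\R$ are regarded as functions on $T$ by means of $\ord$.

Each ray $v$ of $\Sigma$ gives a divisor $D_v$. Since $v$ is interior to the
support and $\Sigma$ has a strictly convex support function, $D_v$ is a
smooth projective toric variety. The union
$D=\bigcup D_v=X_\Sigma\setminus T$ is connected, because $\Omega$ is. Put
\[
X=\ord^{-1}(B)\cup D .
\]

\begin{proposition}\label{quotient}
The set $X$ is open in $X_\Sigma$ and simply connected. The group $\Gamma$
acts on it freely, properly and cocompactly. Each $D_v$ embeds in
$X/\Gamma$.
\end{proposition}

\pfstep For a maximal cone $\sigma$, let $\sigma^+$ be the union of the
relative interiors of all cones meeting $\sigma\setminus\{0\}$. It is an
open cone containing $\sigma\setminus\{0\}$, and it is relatively compact in
$\Omega/\R^{>0}$. The set $\ord(P_\sigma(2)\cap T)$ is a translate of
$\sigma$. Outside a bounded subset it therefore lies in $\sigma^+$, and
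$\rho$ tends to $+\infty$ at infinity on it. There are finitely many orbits
of cones, so we can fix $R>0$ such that, for all $\sigma$, the set
\[
Q_\sigma=P_\sigma(2)\setminus\{z\in T:\rho(z)<R\}
\]
satisfies $\ord(Q_\sigma\cap T)\subset\sigma^+$. Then $Q_\sigma$ is a compact
subset of $X$.

The polydiscs $P_\sigma(1)$ cover $\ord^{-1}(\Omega)\cup D$. Hence every
point of $D$ has a neighbourhood which lies in some $Q_\sigma$, and on whose
intersection with $T$ we have $\rho>R$. In particular, $X$ is open.

\step2 Choose a compact set $K$ with
$\Gamma K=\ord^{-1}(B\cap\{\rho\leq R\})$. The compact sets $\gamma K$ and
$Q_\sigma$ cover $X$. This cover is locally finite over $B$, because
$\Gamma$ acts properly on $B$ and the cones $\sigma^+$ are locally finite in
$\Omega$. It is locally finite near $D$ by Step 1, since $Q_\sigma$ meets
$Q_{\sigma'}$ only if $\sigma^+$ meets $\sigma'^+$. The group $\Gamma$ acts
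on the index set of the cover freely, with finitely many orbits. So it acts
on $X$ properly and cocompactly. The action is free because $\Gamma$ is
torsion-free. By Lemma~\ref{fan}(a), $D_v\cap\gamma D_v=\varnothing$ for
$\gamma\neq1$.

\step3 Since $B$ is convex, $\pi_1(X\setminus D)=N$, and this group maps onto
$\pi_1(X)$. The primitive generator of a ray $v$ is represented by a small
loop around $D_v$, which is contractible in $X$. The generators of a maximal
cone form a basis of $N$, so $\pi_1(X)=0$.\epf

\subsection{LCK metrics}

We shall use the regularized maximum ${\rm M}_\eta(t_1,\dots,t_p)$ with
widths $\eta_j>0$ (\cite[Lemma I.5.18]{Demailly}). It is smooth, convex,
non-decreasing and at least $\max t_j$, and it commutes with adding the same
constant to all $t_j$. The argument $t_j$ can be omitted if
$t_j+\eta_j\leq t_k-\eta_k$ for some $k$. By its definition as a
convolution, ${\rm M}_{c\eta}(ct)=c\,{\rm M}_\eta(t)$ for $c>0$. It takes
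strictly plurisubharmonic functions to a strictly plurisubharmonic function.

\begin{theorem}\label{base}
For every $s\in\mathcal O$, we have $\chi_s\in\Lee(X/\Gamma^+)$.
\end{theorem}

\pfstep Let $h$ be the support function of Lemma~\ref{fan}(b). In this
proof, ``automorphic'' means $\chi_s$-automorphic under $\Gamma^+$. We claim
that $h-\ell_\sigma$ extends to a continuous function on $Q_\sigma$, which
vanishes on $P_\sigma(1)$ and is positive elsewhere.

Let $\kappa\neq0$ be a face of $\sigma$. The cones containing $\kappa$ form
a complete fan in $N_\R/\R\kappa$, and $h-\ell_\sigma$ induces a strictly
convex support function on it. This function vanishes on the image of
$\sigma$, so it is positive off that image. This shows that
$h>\ell_\sigma$ on $\sigma^+\setminus\sigma$, which is the claim on
$Q_\sigma\cap T$. Near a point of the torus orbit of $\kappa$, the map
$\ord$ takes values in the cones containing $\kappa$, and its composition
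with $N_\R\to N_\R/\R\kappa$ extends continuously. The claim follows there
as well.

\step2 {\bf A potential near $D$.} Choose numbers $c_\sigma>0$ with
$c_{\gamma\sigma}=\chi_s(\gamma)c_\sigma$ for $\gamma\in\Gamma^+$, and put
\[
\phi_\sigma=\ell_\sigma+\delta c_\sigma|z^\sigma|^2 .
\]
These functions may be singular along $D$. However,
$\phi_\sigma-\ell_{\sigma'}$ is smooth and strictly plurisubharmonic on the
intersection of the two charts, because $\ell_\sigma-\ell_{\sigma'}$
vanishes on $\sigma\cap\sigma'$.

Let $z\in Q_\sigma\cap\partial P_\sigma(2)$, and choose $\sigma'$ with
$z\in P_{\sigma'}(1)$. Then
\[
(\phi_{\sigma'}-\phi_\sigma)(z)\geq(h-\ell_\sigma)(z)-4n\delta c_\sigma .
\]
By Step 1, the first term on the right has a positive lower bound on the
compact set $Q_\sigma\cap\partial P_\sigma(2)$. Only finitely many pairs
$(\sigma,\sigma')$ occur up to $\Gamma^+$. So for small $\delta>0$, the left
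side always exceeds $\delta(c_\sigma+c_{\sigma'})$.

On $\ord^{-1}(B\cap\{\rho>R\})$, let $\phi_\infty(z)$ be the regularized
maximum, with widths $\delta c_\sigma$, of those $\phi_\sigma(z)$ for which
$z$ is interior to $P_\sigma(2)$. By the last inequality, $\phi_\sigma$ can
be omitted near $\partial P_\sigma(2)$. Hence $\phi_\infty$ is smooth,
strictly plurisubharmonic and automorphic, and $\phi_\infty\geq h>0$.
Moreover, $\phi_\infty-\ell_\sigma$ extends across $D$, in the interior of
$P_\sigma(2)$, as a smooth strictly plurisubharmonic function. Thus
$dd^c\phi_\infty$ extends across $D$ as a K\"ahler form.

\step3 {\bf A potential near $\{w=0\}$.} The function $\phi_\infty/y^s$ is
$\Gamma^+$-invariant. Choose $C$ such that $Cy^s>2\phi_\infty$ on
$\{\rho=2R\}$. The invariant function $h/y^s$ is positive and homogeneous of
degree $1-s_1-s_2>0$, so it tends to infinity with $\rho$. Choose $R'>2R$
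such that $\phi_\infty>4Cy^s$ on $\{\rho=R'\}$, and put
\[
\phi_0=Cy^s(1+\delta'\rho),\qquad 0<\delta'<1/R' .
\]
Since $s_1,s_2<0$, the Hessian of $y^s$ is positive definite in $y$, and it
vanishes in the $w$-directions. The Hessian of $\rho y^s$ is positive
definite in the $w$-directions. By cocompactness, for small $\delta'$ the
function $\phi_0$ is strictly convex on $B\cap\{\rho\leq R'\}$. So it is
strictly plurisubharmonic on the preimage of this set in $T$.

\step4 {\bf Gluing.} Let $k(r)$ be a smooth convex function which equals $1$
for $r\leq1/2$ and equals $r$ for $r\geq2$. Then $\mu(a,b)=b\,k(a/b)$ is
convex and homogeneous of degree $1$ for $a,b>0$. Its partial derivatives
are non-negative and do not vanish simultaneously. Define
\[
\phi=\begin{cases}
\phi_0&\text{if }\rho\leq2R,\\
\mu(\phi_0,\phi_\infty)&\text{if }2R\leq\rho\leq R',\\
\phi_\infty&\text{if }\rho\geq R'.
\end{cases}
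\]
We have $\phi_0>2\phi_\infty$ near $\{\rho=2R\}$ and $\phi_\infty>2\phi_0$
near $\{\rho=R'\}$. So $\phi$ is smooth, strictly plurisubharmonic and
automorphic on $X\setminus D$, and $dd^c\phi$ extends to an automorphic
K\"ahler form on $X$.\epf

\begin{remark}
The manifold $X/\Gamma^+$ is not bimeromorphic to a member of any of the
three families considered in \cite{OVbal}. Indeed, the fundamental group is
a bimeromorphic invariant. It is $\Z$ for Kato manifolds and non-abelian for
Oeljeklaus--Toma manifolds, while LCK manifolds with potential have odd
first Betti number (\cite{OVbook}).
\end{remark}

\section{Removing lines from the Lee cone}\label{surgery}

\subsection{Three local modifications}

Let $L_1,L_2,L_3$ be the first three coordinate axes in $\C^n$. We consider
toric modifications $Z\to\C^n$, with $Z$ smooth, which over
$\C^n\setminus0$ are the blow-up of two or three of these axes. Let $E_i$ be
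the exceptional divisor dominating $L_i$. Let $F_i\in H_2(Z,\R)$ be the
class of a line in the fibre $\PP^{n-2}$ over a non-zero point of $L_i$, so
that $E_i\cdot F_j=-\delta_{ij}$.

The group $H^2(Z,\R)$ is spanned by the exceptional divisors. Therefore a
class in $H_2(Z,\R)$ is determined by its intersection numbers with them.
The same holds for the preimage of a ball centred at $0$, which is homotopy
equivalent to $Z$.

We call a tuple of positive numbers $(f_i)$ {\bf admissible} if $Z$ has a
relatively ample $\R$-divisor $-\sum f_iE_i-E'$, where $E'$ is supported over
the origin.

\begin{lemma}\label{local}
There are modifications of the following three types.
\begin{itemize}
\item[\bf I.] The axes $L_1,L_2$ are blown up. The class $F_1-F_2$ is
represented by a compact curve. All pairs with $f_1>f_2>0$ are admissible.
\item[\bf II.] The axes $L_1,L_2,L_3$ are blown up. The class $F_3-F_1-F_2$
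is represented by a compact curve. All positive triples with $f_3>f_1+f_2$
are admissible.
\item[\bf III.] The axes $L_1,L_2,L_3$ are blown up. The class $F_1+F_2-F_3$
is represented by a compact curve. All positive triples with
\begin{equation}\label{triangle}
\max(f_1,f_2)<f_3<f_1+f_2
\end{equation}
are admissible.
\end{itemize}
\end{lemma}

\pfstep For type I, blow up $L_1$ and then the strict transform of $L_2$.
For type II, blow up $L_3$ and then the disjoint strict transforms of $L_1$
and $L_2$. The central fibre $\PP^{n-2}$ of the first blow-up is then blown
up at one point, respectively at two points. The strict transform of a line
through these points is the required curve.

The compact toric curves have classes $F_1$, $F_2$, $F_1-F_2$ in type I. In
type II they have classes among $F_1$, $F_2$, $F_3$, $F_3-F_1$, $F_3-F_2$,
$F_3-F_1-F_2$. The divisor $-\sum f_iE_i$ is positive on all of them, so it
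is relatively ample.

\step2 Let $e_1,\dots,e_n$ be the standard basis and $r_i=\sum_{j\neq i}e_j$.
The fan of type II is obtained from the orthant by star subdivisions at
$r_3$, $r_1$, $r_2$. The curve of Step 1 corresponds to the wall
$\langle r_3,e_3,\dots,e_n\rangle$. The two adjacent maximal cones are
obtained by adding $r_1$ or $r_2$, and
\begin{equation}\label{circuit}
r_1+r_2=r_3+2e_3+e_4+\dots+e_n .
\end{equation}
We flip this wall. That is, we replace these two cones by the cones spanned
by $r_1$, $r_2$ and all but one of the vectors $r_3,e_3,\dots,e_n$. The new
cones have the same union, and the subdivision of the boundary of the
orthant does not change.

Let $h$ be the support function of the new fan with $h(e_j)=0$ and
$h(r_i)=-f_i$. On a maximal cone, write $h(p)=-\sum_j m_jp_j$. Let $J$ be the
set of those $j$ for which $e_j$ is not a generator of the cone, so that
$m_j=0$ for $j\notin J$. Up to exchanging the indices $1$ and $2$, the
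maximal cones are listed below, with $k\geq4$.
\[
\begin{array}{l|l|l}
\text{generators }r_i&J&(m_j)_{j\in J}\\ \hline
r_3&\{k\}&f_3\\
r_1,r_3&\{1,k\}&(f_3-f_1,\ f_1)\\
r_1,r_3&\{1,3\}&(f_3,\ f_1)\\
r_1,r_2&\{1,2\}&(f_2,\ f_1)\\
r_1,r_2,r_3&\{1,2,k\}&(f_3-f_1,\ f_3-f_2,\ f_1+f_2-f_3)\\
r_1,r_2,r_3&\{1,2,3\}&\frac12(f_2+f_3-f_1,\ f_1+f_3-f_2,\ f_1+f_2-f_3)
\end{array}
\]
Under \eqref{triangle}, in every row $m_j>0$ for $j\in J$, and
$\sum_{j\neq i}m_j>f_i$ whenever $r_i$ is not a generator. Hence $h$ is
strictly convex.

\step3 By \eqref{circuit}, the only singular cone is the one in the last
row, and it has multiplicity $2$. Its star subdivision at the interior point
\[
r_0=\tfrac12(r_1+r_2+r_3+e_4+\dots+e_n)=(1,1,1,2,\dots,2)
\]
is smooth. This defines the modification of type III. It has one more
exceptional divisor $E_0$, which lies over the origin. Lowering $h(r_0)$
slightly gives a strictly convex support function on the subdivided fan. So
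the triples \eqref{triangle} are admissible.

Finally, the wall $\langle r_1,r_2,e_3,e_5,\dots,e_n\rangle$ separates two
smooth cones, obtained by adding $e_4$ or $r_3$, and neither of them is
affected by the last subdivision. By \eqref{circuit}, the intersection
numbers of the corresponding curve with $E_0,E_1,E_2,E_3$ are $0,-1,-1,1$.
Its class is therefore $F_1+F_2-F_3$.\epf

\subsection{A configuration of curves}\label{config}

Let $H$ be one of the groups $\Gamma$, $\Gamma^+$, and let
$u\in\Gamma^+\setminus\{1\}$. Fix a component $D_0$ of $D$ and two points
$p,q\in D_0$. We shall choose smooth connected compact curves in $X$, each
contained in a component of $D$:
\begin{itemize}
\item a curve $C$ through $p$ and $q$;
\item a chain $A_1,\dots,A_a$ from $q$ to $up$;
\item a chain $B_1,\dots,B_b$ from $q$ to $u^{-1}p$.
\end{itemize}
In a chain, each curve meets the next one at a chosen point. These points,
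together with $p$, $q$ and all their $H$-translates, are the {\bf nodes}. We
require that the images of the curves in $X/H$ are smooth and distinct, that
they meet only as prescribed, and that their tangent lines at each node are
linearly independent.

To arrange this, join $D_0$ to $uD_0$ and to $u^{-1}D_0$ by sequences of
components of $D$ in which consecutive members intersect. This is possible
because $D$ is connected. These intersections have dimension $n-2>0$, so we
can pick the intermediate nodes in them with distinct images in $X/H$, which
also differ from the images of $p$ and $q$. Since $\dim D_v\geq3$, we can
prescribe independent tangent lines at the nodes.

Now choose the curves one at a time. Each of them must lie in a given
component $D_v$, which embeds in $X/H$, and pass through two given points in
given directions. Take the intersection of $n-2$ general hypersurfaces of
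large degree in $D_v$ containing these two tangent vectors. By Bertini's
theorem it is a smooth connected curve. Since $n-2\geq2$, away from the two
points it misses any given analytic set of dimension at most $1$. So it
avoids the other nodes and the $H$-translates of the previous curves.

In the same way, given finitely many elements $u_1,\dots,u_k$, we obtain one
configuration for each $u_i$, with pairwise disjoint images in $X/H$.

\medskip

Near a node, smooth curves with independent tangents are coordinate axes in
suitable local coordinates. We blow up the images of all the curves in $X/H$
away from the nodes. Near the nodes we use Lemma~\ref{local}, as follows.
\[
\begin{array}{l|c|l}
\text{node}&\text{type}&\text{axes}\\ \hline
\text{between }A_i\text{ and }A_{i+1}&\text{I}&L_1=A_i,\ L_2=A_{i+1}\\
\text{between }B_j\text{ and }B_{j+1}&\text{I}&L_1=B_j,\ L_2=B_{j+1}\\
q&\text{II}&L_1=A_1,\ L_2=B_1,\ L_3=C\\
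p&\text{III}&L_1=u^{-1}A_a,\ L_2=uB_b,\ L_3=C
\end{array}
\]
Outside the nodes, each local modification is the ordinary blow-up, so the
pieces glue. Pulling back to $X$, we get a proper $H$-equivariant
modification $\pi:X'\to X$ with $X'$ smooth. Such modifications preserve the
fundamental group, so $X'$ is simply connected.

\subsection{The Lee cone of the modification}

\begin{theorem}\label{removal}
Let $X'$ be constructed from $H$ and $u_1,\dots,u_k$ as above. Put
$M=X'/\Gamma^+$, and let $\chi$ be a positive character of $\Gamma^+$.
\begin{itemize}
\item[(i)] If $\chi(u_i)=1$ for some $i$, then $\chi\notin\Lee(M)$.
\item[(ii)] If $\chi\in\Lee(X/\Gamma^+)$ and $\chi(\gamma u_i\gamma^{-1})\neq1$
for all $i$ and all $\gamma\in H$, then $\chi\in\Lee(M)$.
\end{itemize}
\end{theorem}

\pfstep {\bf The exact positive current.} Consider the configuration of
$u=u_i$. For a blown-up curve $S\subset X$, let $F(S)\in H_2(X',\R)$ be the
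class of a line in the fibre over a point of $S$ which is not a node. It
does not depend on the point, and $F(\gamma S)=\gamma F(S)$. By
Lemma~\ref{local}, each of the classes
\begin{gather*}
F(A_j)-F(A_{j+1}),\qquad F(B_j)-F(B_{j+1}),\\
F(C)-F(A_1)-F(B_1),\qquad u^{-1}F(A_a)+uF(B_b)-F(C)
\end{gather*}
is represented by a compact curve. The sum of all these curves is an
effective cycle $Z\neq0$, and
\begin{equation}\label{cycle}
[Z]=\big(u^{-1}F(A_a)-F(A_a)\big)+\big(uF(B_b)-F(B_b)\big).
\end{equation}
Now (i) follows from Lemma~\ref{obstruction}.

\step2 {\bf A relatively ample divisor.} Assume the hypothesis of (ii). We
assign a number $f(S)>0$ to each blown-up curve $S\subset X$, in such a way
that $f(\gamma S)=\chi(\gamma)f(S)$ for $\gamma\in\Gamma^+$, and the tuples
at all nodes are admissible.

The group $H$ permutes the blown-up curves freely. So it suffices to choose
the numbers on $\gamma C$, $\gamma A_j$, $\gamma B_j$, separately for each
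$u=u_i$ and each representative $\gamma$ of $H/\Gamma^+$. Put
$x=\chi(\gamma u\gamma^{-1})\neq1$, and write $\xi=f(\gamma A_a)$,
$\xi'=f(\gamma B_b)$. The first two numbers at the node $\gamma p$ are
\[
f(\gamma u^{-1}A_a)=x^{-1}\xi,\qquad f(\gamma uB_b)=x\xi' .
\]
Choose $\xi,\xi'>0$ with
\[
\xi+\xi'<x^{-1}\xi+x\xi' .
\]
This is possible: take $\xi'\gg\xi$ if $x>1$, and $\xi\gg\xi'$ if $x<1$. Next
choose $f(\gamma C)$ with
\[
\max\big(\xi+\xi',\ x^{-1}\xi,\ x\xi'\big)<f(\gamma C)<x^{-1}\xi+x\xi' .
\]
Then \eqref{triangle} holds at $\gamma p$. Finally, take the numbers
$f(\gamma A_j)$ and $f(\gamma B_j)$ strictly decreasing in $j$, and so close
to $\xi$ and $\xi'$ that $f(\gamma A_1)+f(\gamma B_1)<f(\gamma C)$. The
tuples at the nodes of types I and II are then admissible too.

Give the exceptional divisor dominating $S$ the coefficient $-f(S)$. Choose
the coefficients of the divisors over the nodes of type III as in
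Lemma~\ref{local}, first on representatives of the $\Gamma^+$-orbits and
then equivariantly. We obtain a locally finite $\R$-divisor $\Delta$ on $X'$
with $\gamma^*\Delta=\chi(\gamma)\Delta$ for $\gamma\in\Gamma^+$. It is
relatively ample over a neighbourhood of every point of $X$.

\step3 {\bf The K\"ahler form.} Take a locally finite $\Gamma^+$-invariant
cover of $X$ by small balls $V$, permuted freely, and an invariant partition
of unity $\varrho_V$. On $\pi^{-1}(V)$, the divisor $\Delta$ is a positive
combination of relatively ample integral divisors. So it has a metric with
positive curvature. Let $\psi_V$ be minus the logarithm of the squared norm
of its canonical section. Then $dd^c\psi_V$ extends across the support of
$\Delta$ as a smooth positive form, and the differences $\psi_V-\psi_{V'}$
are smooth. We choose these functions so that
$\gamma^*\psi_{\gamma V}=\chi(\gamma)\psi_V$, and put
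\[
\psi=\sum_V(\varrho_V\circ\pi)\,\psi_V .
\]
Locally, $\psi$ differs from one of the $\psi_V$ by a smooth function. Hence
$dd^c\psi$ extends to a smooth, closed, $\chi$-automorphic $(1,1)$-form
$\eta$ on $X'$. On $\ker d\pi$, all terms containing derivatives of
$\varrho_V\circ\pi$ vanish. So there $\eta$ equals
$\sum(\varrho_V\circ\pi)\,dd^c\psi_V$, which is positive.

Let $\tilde\omega$ be a $\chi$-automorphic K\"ahler form on $X$. The form
$\pi^*\tilde\omega$ is semi-positive, with kernel $\ker d\pi$. Since
$X'/\Gamma^+$ is compact, $\pi^*\tilde\omega+\delta\eta$ is positive for
small $\delta>0$. It is a $\chi$-automorphic K\"ahler form on $X'$.\epf

\section{A finite quotient of an LCK manifold which is not LCK}

\noindent{\bf Proof of Theorem~\ref{main}: }
Apply the construction of Subsection~\ref{config} with $H=\Gamma$ and the
single element $u=\alpha$. Put
\[
M=X'/\Gamma^+,\qquad Y=X'/\Gamma .
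\]
These are compact complex manifolds of dimension $n$, and
$\pi_1(M)=\Gamma^+\cong\Z^2$. The element $\beta$ induces an involution
$\iota$ of $M$ without fixed points, with quotient $Y$.

Since $m$ is odd, $\beta\alpha\beta^{-1}=\alpha^{-1}$. So the conjugates of
$\alpha$ in $\Gamma$ are $\alpha^{\pm1}$. Take $s\in\mathcal O$ with
$s_1\neq s_2$. By \eqref{chis}, $\chi_s(\alpha^{\pm1})\neq1$. By
Theorem~\ref{base} and Theorem~\ref{removal}(ii), $\chi_s\in\Lee(M)$. Hence
$M$ is LCK.

Suppose that $Y$ has an LCK metric, with character
$\chi:\Gamma\to\R^{>0}$. The relation $\beta\alpha\beta^{-1}=\alpha^{-1}$
forces $\chi(\alpha)=1$. The pullback of this metric to $M$ then contradicts
Theorem~\ref{removal}(i).\epf

\noindent{\bf Proof of Theorem~\ref{components}: }
For $u\in\Gamma^+\setminus\{1\}$, the equation $\chi_s(u)=1$ defines a line
through the origin in the $s$-plane. Since $\Gamma^+$ is a lattice of
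translations of the plane $(\log y_1,\log y_2)$, these lines are dense among
all lines through the origin. Choose $u_1,\dots,u_k$ whose lines are
distinct and meet $\mathcal O$, and apply Theorem~\ref{removal} with
$H=\Gamma^+$. The Lee cone of the resulting manifold misses the $k$ lines,
and it contains all other points of $\mathcal O$. The lines cut $\mathcal O$
into $k+1$ pieces, which lie in different components of the complement of
the lines. So the Lee cone has at least $k+1$ components.\epf

\begin{remark}
In the proof of Theorem~\ref{main}, the involution $\iota$ acts on
$H^1(M,\R)$ by $(s_1,s_2)\mapsto(s_2,s_1)$, and the Lee cone of $M$ satisfies
\[
\Lee(M)\cap\mathcal O=\mathcal O\setminus\{s_1=s_2\}.
\]
Thus there are invariant classes which are limits of Lee classes from both
sides, but no invariant class is a Lee class. By \eqref{cycle}, the image of
$Z$ in $Y$ is an effective curve homologous to zero, as in Hironaka's
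example. On the double cover, one can twist by a character which is
non-trivial on $\alpha$, and the obstruction disappears.
\end{remark}

\end{document}
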